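\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of uniqueness of multi-bubble solutions]
{A short proof of the uniqueness of multi-bubble blow-up solutions and multi-solitons to $L^2$-critical nonlinear Schr\"odinger equations}
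\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing $L^2$-critical nonlinear Schr\"odinger equation in dimensions one and two. Cao, Su and Zhang proved that exactly one solution approaches a given sum of $K$ pseudo-conformal blow-up solutions at the rate $(T-t)^{0+}$, even in an averaged sense, if the frequencies are close or the blow-up points are far apart. We give a short, self-contained proof. The rate is raised to an exponential one by a single differential inequality, which comes from the virial identity and the sharp Gagliardo--Nirenberg inequality. Neither modulation theory nor the coercivity of the linearized operators is used. We also obtain the uniqueness of multi-solitons at the rate $(1/t)^{1+}$ in the energy space and, for nonzero velocities, at the rate $(1/t)^{0+}$ in the pseudo-conformal space. The earlier rates were $(1/t)^{2+}$ and $(1/t)^{\frac12+}$.
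\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of main results}

\subsection{Introduction}

This paper deals with the equation
\begin{equation}\label{NLS}
 i\partial_tu+\Delta u+f(u)=0,\qquad f(u):=|u|^{\frac4d}u, \tag{NLS}
\end{equation}
in $\R^d$, $d=1,2$. Solutions are always continuous in time with values in $H^1$. They conserve the mass $\|u\|_{L^2}^2$ and the energy
\[
 E(u):=\frac12\|\na u\|_{L^2}^2-\frac1p\|u\|_{L^p}^p,\qquad p:=2+\frac4d .
\]
The \emph{ground state} $Q$ is the positive radial $H^1$ solution of $\Delta Q-Q+f(Q)=0$.

Fix $K\ge1$, distinct points $x_k\in\R^d$, frequencies $\omega_k>0$ and phases $\vartheta_k\in\R$, $1\le k\le K$. The \emph{solitary wave} with velocity $x_k$ is $W_k(s):=\calt_k(s)Q$, where
\[
 (\calt_k(s)w)(y):=\omega_k^{-\frac d2}\,w\Big(\frac{y-x_ks}{\omega_k}\Big)
 e^{i(\frac12x_k\cdot y-\frac14|x_k|^2s+\omega_k^{-2}s+\vartheta_k)} .
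\]
For $T\in\R$, the \emph{pseudo-conformal transformation}
\[
 (P_Tu)(t,x):=\tau^{-\frac d2}\,u\Big(\frac1\tau,\frac x\tau\Big)e^{-i\frac{|x|^2}{4\tau}},\qquad \tau:=T-t>0,
\]
is a symmetry of \eqref{NLS} in the space $\Sigma$ with norm $\|u\|_\Sigma:=\|u\|_{H^1}+\|xu\|_{L^2}$. It sends $W_k$ to the \emph{pseudo-conformal blow-up solution}
\[
 S_k(t,x)=(\omega_k\tau)^{-\frac d2}\,Q\Big(\frac{x-x_k}{\omega_k\tau}\Big)
 e^{-i\frac{|x-x_k|^2}{4\tau}+\frac{i}{\omega_k^2\tau}+i\vartheta_k}.
\]
Put $W:=\sum_kW_k$ and $S:=\sum_kS_k$. A solution that approaches $W$ as $s\to\infty$ is called a \emph{multi-soliton}, and one that approaches $S$ as $t\to T$ is called a \emph{multi-bubble blow-up solution}.

Both kinds of solutions go back to Merle \cite{M90}. Multi-solitons for subcritical and supercritical powers were built in \cite{MM06} and \cite{CMM11}. Uniqueness is the harder question. For $K=1$ it is tied to Merle's classification of minimal mass blow-up \cite{M93}. For the generalized Korteweg--de Vries equations it was settled by Martel \cite{Ma05} in the subcritical and critical cases, by monotonicity properties that \eqref{NLS} does not have. For Schr\"odinger equations with $K\ge2$, the results known to us all assume a rate of convergence. This rate is exponential in \cite{LLT15}, a large power of $1/s$ in the work of C\^ote and Friederich \cite{CF21}, and $(T-t)^{3+}$ in the work of Su and Zhang \cite{SZ20}.

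Cao, Su and Zhang \cite{CSZ} lowered the last rate to $(T-t)^{0+}$. Their proof extends the method of Rapha\"el and Szeftel \cite{RS11} to several bubbles. It uses a geometrical decomposition with five families of parameters, the coercivity of the linearized operators, three localized virial functionals, a quantization of the energy and a generalized energy. The remainder is improved successively to the orders $1$, $1+$, $2$ and finally to exponential order, after which the existence and uniqueness theorem of \cite{SZ20} is applied.

Here we prove the theorem of \cite{CSZ} with one functional and without decomposing the solution. The main observation is that the time derivative of this functional involves the solution only \emph{away from} the blow-up points. Near these points we therefore need only a sign, and the sharp Gagliardo--Nirenberg inequality provides it. We also include a short proof of existence and uniqueness in the exponential class, so no result of \cite{CSZ}, \cite{SZ20} or \cite{CF21} is assumed. The classical facts that we use are stated in the Appendix.

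\medskip
\noindent{\bf Notations.}
We write $\ip gh:=\re\int g\bar h$, and $f'(w)$ for the real-linear differential of $f$ at $w$. Unless stated otherwise, the constants $C,\delta>0$ may depend on the fixed parameters and on the solution, and they vary from line to line. A quantity is \emph{exponentially small} if it is $\calo(e^{-\delta/\tau})$ as $\tau\to0$, or $\calo(e^{-\delta s})$ as $s\to\infty$, for some $\delta>0$. Two solutions are identified if they agree for $t$ close to $T$, respectively for large $s$.

\subsection{Formulation of main results}

Given $\zeta\in(0,1)$, we assume that
\begin{equation}\label{cond}
 \max_{j,k}|\omega_j^{-2}-\omega_k^{-2}|\le c_*\,\zeta^2\min_{j\ne k}|x_j-x_k|^2,
\end{equation}
where $c_*>0$ is an absolute constant fixed in Lemma \ref{Lem-weight}. For $K=1$ there is no condition. This includes the two cases treated in \cite{CSZ}.

\smallskip
{\bf Case (I).} The points $x_k$ and a number $\omega>0$ are given, and $|\omega_k-\omega|\le\ve$ for all $k$.

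{\bf Case (II).} The frequencies $\omega_k$ are given, and $|x_j-x_k|\ge\ve^{-1}$ for $j\neq k$.
\smallskip

Indeed, in Case (I) the left side of \eqref{cond} is at most $32\omega^{-3}\ve$ when $\ve\le\omega/2$, and in Case (II) the right side is at least $c_*\zeta^2\ve^{-2}$. So \eqref{cond} holds for all $\ve$ below a threshold $\ve^*$ determined by $\zeta$ and the given data. The following statement thus contains the main theorem of Cao, Su and Zhang \cite[Theorem 1.3]{CSZ}.

\begin{theorem}\label{Thm-blowup}
Let $d=1,2$, $T\in\R$, $\zeta\in(0,1)$, and assume \eqref{cond}. There is exactly one solution $v$ of \eqref{NLS} such that, as $t\to T$,
\begin{equation}\label{hypA}
 \|v(t)-S(t)\|_{L^2}+(T-t)\|\na v(t)-\na S(t)\|_{L^2}=o(1)
\end{equation}
and
\begin{equation}\label{hypB}
 \frac1{T-t}\int_t^T\frac1{T-t_1}\int_{t_1}^T\|v(t_2)-S(t_2)\|_{H^1}^2\,dt_2\,dt_1=\calo((T-t)^\zeta).
\end{equation}
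It satisfies, for some $\delta>0$,
\begin{equation}\label{exp-v}
 \|v(t)-S(t)\|_\Sigma=\calo(e^{-\frac\delta{T-t}}).
\end{equation}
In particular, it is the only solution with $\|v(t)-S(t)\|_{H^1}=\calo((T-t)^\zeta)$.
\end{theorem}

We next state the consequences for multi-solitons.

\begin{theorem}\label{Thm-H1}
Let $d=1,2$, $\zeta\in(0,1)$, and assume \eqref{cond}. There is exactly one solution $u$ of \eqref{NLS} with
\[
 \|u(s)-W(s)\|_{H^1}=\calo(s^{-1-\zeta})\quad\text{as }s\to\infty .
\]
For this solution $\|u(s)-W(s)\|_\Sigma$ is exponentially small.
\end{theorem}

\begin{theorem}\label{Thm-Sigma}
Suppose in addition that all the velocities $x_k$ are nonzero. Then the solution of Theorem \ref{Thm-H1} is the only one with
\[
 \|u(s)-W(s)\|_{\Sigma}=\calo(s^{-\zeta})\quad\text{as }s\to\infty .
\]
\end{theorem}

\begin{remark}
$(i)$ Theorems 1.5 and 1.7 of \cite{CSZ} are these two statements with the rates $s^{-2-\zeta}$ and $s^{-\frac12-\zeta}$. The case $K=1$ of Theorem \ref{Thm-H1} contains Corollary 1.9 there.

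$(ii)$ Condition \eqref{cond} is used only to construct the weight in Lemma \ref{Lem-weight}. Our argument does not decide whether it can be removed.
\end{remark}

\subsection{Strategy of the proof}

\noindent{\bf Step 1.} Decay away from the singularities.

Take a weight $\phi$ equal to $\omega_k^{-2}+\frac14|x-x_k|^2$ near each $x_k$, and let $V=\int\phi|v|^2$. Up to an additive constant, our functional is
\[
 F=2\tau^2E(v)-\tau\frac{dV}{d\tau}+V .
\]
Let $X$ be the integral of $\tau^2|\na v|^2+\phi|v|^2$ outside small balls around the $x_k$. Condition \eqref{cond} lets us choose $\phi$ almost convex and with small slope. The virial identity then gives, roughly, $\tau\frac{dF}{d\tau}\le(2+)X$, and the Gagliardo--Nirenberg inequality gives $F\ge(1-)X$ up to an exponentially small error. Thus $F$ can grow only slightly faster than $\tau^2$, whereas \eqref{hypB} makes it $\calo(\tau^{2+\zeta})$. This forces $F$ and $X$ to be exponentially small.

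The functional is a multi-point version of the conformal energy in Merle's proof \cite{M93} for $K=1$; see also \cite{HK05}. After the pseudo-conformal transformation it is a combination of the energy with localized masses and momenta, of the type used in \cite{MM06}. Virial weights with several quadratic wells also occur in \cite{Z26}. The idea of gaining two powers of $\tau$ from \eqref{hypB} through the mass flux is taken from \cite{CSZ}.

\smallskip
\noindent{\bf Step 2.} Decay near the singularities.

By Step 1, each renormalized bubble $w$ has exponentially small energy and mass defect. A form of Banica's inequality \cite{B04} shows that its mass current is exponentially small, and hence so is $|w|^2-Q^2$. The equation for $w$ then becomes a linear equation with a self-adjoint generator and a small source, which we integrate directly.

\smallskip
\noindent{\bf Step 3.} The exponential class.

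The flow linearized at $W$ grows more slowly than any exponential, so Duhamel's formula gives both existence and uniqueness. Slow growth of this kind was used to construct multi-solitons for water waves in \cite{MRT15}. We derive it from compactness and a Liouville property, a scheme familiar from \cite{MM00}. The approximation by solutions with prescribed final data follows \cite{M90,MM06}.

\smallskip
Section \ref{Sec-functional} studies the functional $F$. Section \ref{Sec-upgrade} completes Steps 1 and 2, and Section \ref{Sec-exp} contains Step 3. The theorems are proved in Section \ref{Sec-main}.

\section{Localized mass and localized virial functional}\label{Sec-functional}

In Sections \ref{Sec-functional} and \ref{Sec-upgrade} we assume \eqref{cond}, and $v$ is a solution satisfying \eqref{hypA} and \eqref{hypB}. All quantities are regarded as functions of $\tau=T-t$, which is taken small. A prime on such a quantity denotes $d/d\tau$, and $o(1)$ refers to $\tau\to0$.

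\subsection{The weight and the functional}

Set
\[
 \kappa:=\frac\zeta{20},\qquad \sigma:=\frac15\min_{j\ne k}|x_j-x_k|,\qquad
 \Omega_r:=\{x:\ |x-x_k|>r\text{ for all }k\},
\]
with $\sigma:=1$ if $K=1$. Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Replacing $\chi$ by its square, we may assume $|\na\chi|^2\le C\chi$. The functions $\chi_k(x):=\chi((x-x_k)/\sigma)$ have disjoint supports.

\begin{lemma}[The weight]\label{Lem-weight}
If the absolute constant $c_*$ is small enough, there are $\rho\in(0,\sigma)$ and a smooth positive function $\phi$, constant outside a compact set, such that
\begin{equation}\label{phi-in}
 \phi(x)=\omega_k^{-2}+\tfrac14|x-x_k|^2\quad\text{on }B(x_k,\rho),\ 1\le k\le K,
\end{equation}
and
\begin{equation}\label{phi-out}
 |\na\phi|\le\kappa\sqrt\phi,\qquad \na^2\phi\ge-\kappa I\quad\text{on }\R^d .
\end{equation}
\end{lemma}

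\begin{proof}
Let $a:=\min_k\omega_k^{-2}$, $b_k:=\omega_k^{-2}-a$, $b:=\max_kb_k$ and $\phi_0:=a+\sum_kb_k\chi_k$. With an absolute constant $C$,
\[
 |\na\phi_0|^2\le Cb\sigma^{-2}\sum_kb_k\chi_k\le Cb\sigma^{-2}\phi_0,\qquad |\na^2\phi_0|\le Cb\sigma^{-2}.
\]
By \eqref{cond}, $b\sigma^{-2}\le10^4c_*\kappa^2$. We fix $c_*$ so small that $\phi_0$ satisfies \eqref{phi-out} with $\kappa/2$ in place of $\kappa$.

Let $g\ge0$ be a smooth convex function with bounded gradient and $g(y)=|y|^2/4$ for $|y|\le1$. Then $g_k(x):=\rho^2g((x-x_k)/\rho)$ is convex, $|\na g_k|\le C\rho$, and $0\le g_k\le C\rho\sigma$ on the support of $\chi_k$. Hence $\phi_1:=\sum_k\chi_kg_k$ satisfies
\[
 \phi_1\ge0,\qquad|\na\phi_1|\le C\rho,\qquad\na^2\phi_1\ge-C\rho\sigma^{-1}I .
\]
Choose $\rho<\sigma$ with $C\rho\le\frac\kappa2\min\{\sqrt a,\sigma\}$, and take $\phi:=\phi_0+\phi_1$.
\end{proof}

We measure the solution away from the singularities, and the defects of the localized masses, by
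\begin{gather*}
 X_r:=\int_{\Omega_r}\big(\tau^2|\na v|^2+\phi|v|^2\big)dx,\qquad X:=X_\rho,\\
 M_k:=\int\chi_k|v|^2dx-\|Q\|_{L^2}^2,\qquad M:=\sum_k|M_k| .
\end{gather*}
By \eqref{hypA} and the decay of $Q$, we have $X_{\rho/2}+M=o(1)$. Therefore \eqref{GN-ext} gives
\begin{equation}\label{nonlin-ext}
 \tau^2\int_{\Omega_r}|v|^pdx=o(1)X_r,\qquad\text{uniformly for }\rho/2\le r\le\rho .
\end{equation}
With $V:=\int\phi|v|^2dx$, the \emph{localized virial functional} is
\begin{equation}\label{F-def}
 F:=2\tau^2E(v)-\tau V'+V-\sum_k\omega_k^{-2}\|Q\|_{L^2}^2
 =\int\calf\,dx-\sum_k\omega_k^{-2}\|Q\|_{L^2}^2 ,
\end{equation}
where, by \eqref{virial1},
\[
 \calf:=\tau^2|\na v|^2+2\tau\im(\bar v\,\na\phi\cdot\na v)+\phi|v|^2-\tfrac2p\tau^2|v|^p .
\]

To see what $F$ measures near $x_k$, let $\calr_k:=(P_T\calt_k)^{-1}$, that is,
\[
 (\calr_kh)(y)=(\omega_k\tau)^{\frac d2}\,h(x_k+\omega_k\tau y)\,
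 e^{\frac i4\omega_k^2\tau|y|^2-\frac i{\omega_k^2\tau}-i\vartheta_k}.
\]
This operator is unitary on $L^2$, and
\begin{equation}\label{R-grad}
 \calr_kS_k=Q,\qquad\na\calr_kh=\omega_k\calr_k\big(\tau\na h+\tfrac i2(x-x_k)h\big).
\end{equation}
Let $\theta_k$ be a Lipschitz cutoff, possibly depending on $\tau$, such that $0\le\theta_k\le1$, $\theta_k=1$ on $B(x_k,\rho/2)$, $\theta_k=0$ outside $B(x_k,2\sigma)$, and $\tau|\na\theta_k|\le1$. Put
\begin{equation}\label{wk-def}
 w_k:=\calr_k(\theta_kv),\qquad\mu_k:=\|w_k\|_{L^2}^2-\|Q\|_{L^2}^2 .
\end{equation}
We have $\theta_kv-S_k=\theta_k(v-S)+(\theta_kS-S_k)$, and the last term is exponentially small in $\Sigma$. So \eqref{hypA} and \eqref{R-grad} show that, uniformly in the choice of $\theta_k$,
\begin{equation}\label{wk-Q}
 \|w_k-Q\|_{H^1}=o(1).
\end{equation}
A change of variables gives $\omega_k^{-2}(2E(w_k)+\|w_k\|_{L^2}^2)=\int\calf_k\,dx$, with
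\[
 \calf_k:=\big|\tau\na(\theta_kv)+\tfrac i2(x-x_k)\theta_kv\big|^2+\omega_k^{-2}|\theta_kv|^2-\tfrac2p\tau^2|\theta_kv|^p .
\]
Suppose that $r\in[\rho/2,\rho]$ and that $\theta_k=1$ on $B(x_k,r)$ for every $k$. By \eqref{phi-in}, $\calf_k=\calf$ on $B(x_k,r)$. Consequently
\begin{equation}\label{F-split}
 F=\sum_k\omega_k^{-2}\big(2E(w_k)+\mu_k\big)+\int_{\Omega_r}\Big(\calf-\sum_k\calf_k\Big)dx,
 \qquad \mu_k=M_k+\calo(X_r).
\end{equation}
The quadratic parts of $\calf$ and $\calf_k$ are bounded in absolute value by $C(\tau^2|\na v|^2+\phi|v|^2)$, with $C$ independent of $\theta_k$. For the choice $\theta_k=\chi_k$ and $r=\rho$, we thus obtain from \eqref{nonlin-ext}
\begin{equation}\label{F-fixed}
 F=\sum_k2\omega_k^{-2}E(w_k)+\calo(X+M),\qquad\mu_k=\calo(X+M).
\end{equation}
Since $E(Q)=0$, it follows that $F=o(1)$.

\subsection{Growth and positivity of the functional}

\begin{lemma}[Growth]\label{Lem-growth}
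There is $C_1>0$ such that, for almost every small $\tau$,
\[
 \tau F'\le(2+5\kappa)X,\qquad\tau|M'|\le C_1X .
\]
\end{lemma}

\begin{proof}
The energy is conserved, so $F'=\tau(4E(v)-V'')$. By the virial identity \eqref{virial2},
\[
 \tau F'=\tau^2\int\Big((2I-4\na^2\phi)(\na v,\na\bar v)+\frac{4\Delta\phi-2d}{d+2}|v|^p+\Delta^2\phi\,|v|^2\Big)dx .
\]
The integrand vanishes on each $B(x_k,\rho)$ by \eqref{phi-in}. Hence \eqref{phi-out} and \eqref{nonlin-ext} give $\tau F'\le(2+4\kappa+o(1))X$. Since $\na\chi_k$ is supported in $\Omega_\rho$, \eqref{virial1} gives $\tau|M_k'|\le C\tau\int_{\Omega_\rho}|v||\na v|\,dx\le CX$. The function $M$ is locally Lipschitz, and the second bound follows.
\end{proof}

\begin{lemma}[Positivity]\label{Lem-positive}
There are $C,\delta>0$ such that, for small $\tau$,
\[
 F\ge(1-2\kappa)X-o(1)M-Ce^{-\delta/\tau}.
\]
\end{lemma}

\begin{proof}
We cut the solution in a layer of width $\tau$ that carries little of $X_r$. Let $\eta\in(0,1)$ be a constant to be chosen, and set
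\[
 N:=\Big\lfloor\frac\rho{2\tau}\Big\rfloor,\qquad Y_j:=X_{\rho-j\tau}+(1+\eta)^{-N},\quad0\le j\le N .
\]
For small $\tau$ we have $Y_N<1\le(1+\eta)^NY_0$. So $Y_{j+1}\le(1+\eta)Y_j$ for some $j<N$. With $r:=\rho-j\tau$ this gives
\begin{equation}\label{layer}
 X_{r-\tau}-X_r\le\eta X_r+(1+\eta)^{-N}.
\end{equation}

Take $\theta_k(x):=\min\{1,(r-|x-x_k|)_+/\tau\}$ in \eqref{wk-def}, and apply \eqref{F-split} with the radius $r-\tau$. By the sharp inequality \eqref{GN}, by \eqref{wk-Q}, and since $\|\na Q\|_{L^2}^2=\frac d2\|Q\|_{L^2}^2$,
\[
 2E(w_k)\ge\bigg(1-\Big(1+\frac{\mu_k}{\|Q\|_{L^2}^2}\Big)^{\frac2d}\bigg)\|\na w_k\|_{L^2}^2=-(1+o(1))\mu_k .
\]
So the terms linear in $\mu_k$ cancel:
\[
 2E(w_k)+\mu_k\ge-o(1)|\mu_k|\ge-o(1)(M+X_{r-\tau}).
\]
It remains to bound the integral in \eqref{F-split}. On $\Omega_r$ all the $\calf_k$ vanish, and by \eqref{phi-out} the quadratic part of $\calf$ is at least $(1-\kappa)(\tau^2|\na v|^2+\phi|v|^2)$. On $\Omega_{r-\tau}\setminus\Omega_r$ the quadratic parts contribute at least $-C_2(X_{r-\tau}-X_r)$, where $C_2\ge1$ does not depend on $\eta$. The terms of degree $p$ contribute $o(1)X_{r-\tau}$ by \eqref{nonlin-ext}. Altogether,
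\[
 F\ge(1-\kappa)X_r-C_2(X_{r-\tau}-X_r)-o(1)(M+X_{r-\tau}).
\]
Choose $\eta:=\kappa/(2C_2)$ and insert \eqref{layer}. Since $(1+\eta)^{-N}$ is exponentially small and $X_r\ge X$, the lemma follows.
\end{proof}

\section{Upgradation of the convergence rate}\label{Sec-upgrade}

\subsection{Exponential decay away from the singularities}

\begin{proposition}\label{Prop-ext}
The quantities $X$, $M$, $F$ and $\|xv\|_{L^2(\Omega_\rho)}$ are exponentially small.
\end{proposition}

\begin{proof}
{\bf Step 1. An initial bound.}
For $r>0$ let $\psi_r(x):=(\min_k|x-x_k|-r)_+$. By \eqref{hypA}, $\min\{\psi_r,n\}\,v\to0$ in $L^2$ as $\tau\to0$, for each $n$. We apply \eqref{flux} with this weight and let $n\to\infty$, which gives
\begin{equation}\label{ext-mass}
 \|\psi_rv(\tau)\|_{L^2}\le2\int_0^\tau\|\na v\|_{L^2(\Omega_r)}\,d\tau_1 .
\end{equation}
The function $A(\tau):=\int_0^\tau\|v-S\|_{H^1}^2d\tau_1$ is nondecreasing, so by \eqref{hypB},
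\[
 A(\tau)\log2\le\int_\tau^{2\tau}A(\tau_1)\frac{d\tau_1}{\tau_1}\le C\tau^{1+\zeta}.
\]
As $S$ is exponentially small in $H^1(\Omega_{\rho/2})$, we get $\int_0^\tau\|\na v\|_{L^2(\Omega_{\rho/2})}^2d\tau_1\le C\tau^{1+\zeta}$. Then \eqref{ext-mass} with $r=\rho/2$ and the Cauchy--Schwarz inequality give $\|v\|_{L^2(\Omega_\rho)}^2\le C\tau^{2+\zeta}$. These two bounds imply
\begin{equation}\label{initial}
 \int_0^\tau X(\tau_1)\frac{d\tau_1}{\tau_1}\le C\tau^{2+\zeta}.
\end{equation}

{\bf Step 2. The differential inequality.}
Let $G:=F+\kappa C_1^{-1}M$. By Lemmas \ref{Lem-growth} and \ref{Lem-positive},
\begin{equation}\label{G-two}
 \tau G'\le(2+6\kappa)X,\qquad G\ge(1-2\kappa)X+\frac\kappa{2C_1}M-Ce^{-\delta/\tau}.
\end{equation}
Hence
\[
 (\tau^{-\alpha}G)'\le C\tau^{-\alpha-1}e^{-\delta/\tau},\qquad\text{where }\ \alpha:=\frac{2+6\kappa}{1-2\kappa}<2+\zeta .
\]
On the other hand $G=o(1)$, so the first inequality in \eqref{G-two} and \eqref{initial} give $G\le C\tau^{2+\zeta}$. Thus $\limsup_{\tau\to0}\tau^{-\alpha}G\le0$. Integrating from $0$, we find $G\le Ce^{-\delta/\tau}$ with a smaller $\delta$. The second inequality in \eqref{G-two} now shows that $G$, $X$ and $M$ are exponentially small, and therefore so is $F$. Finally, $|x|\le C+\psi_\rho(x)$, and \eqref{ext-mass} with $r=\rho$ bounds $\|xv\|_{L^2(\Omega_\rho)}$.
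\end{proof}

\subsection{Exponential decay near the singularities}

We use the usual operators
\[
 L_+:=-\Delta+1-\big(1+\tfrac4d\big)Q^{\frac4d},\qquad L_-:=-\Delta+1-Q^{\frac4d}.
\]

\begin{lemma}[One bubble]\label{Lem-bubble}
Let $w\in C([s_0,\infty);H^1)$ and $g\in C([s_0,\infty);L^2)$ satisfy
\begin{equation}\label{w-eq}
 i\partial_sw+\Delta w-w+f(w)=g,
\end{equation}
and let $w(s)\to Q$ in $H^1$ as $s\to\infty$. If $\|g\|_{L^2}$, $E(w)$ and $\|w\|_{L^2}^2-\|Q\|_{L^2}^2$ are exponentially small, then so is $\|w-Q\|_{H^1}$.
\end{lemma}

\begin{proof}
Note that $w$ is bounded in every $L^q$ with $2\le q<\infty$.

{\it $(i)$ The modulus.}
Let $J:=\im(\bar w\na w)$. Almost everywhere on $\{w\ne0\}$ we have $|\na w|^2=|\na|w||^2+|J|^2/|w|^2$. By the Cauchy--Schwarz inequality, and by \eqref{GN} applied to $|w|$,
\[
 \|J\|_{L^1}^2\le2\|w\|_{L^2}^2\big(E(w)-E(|w|)\big)\le Ce^{-\delta s}.
\]
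The function $n:=|w|^2-Q^2$ is bounded in $W^{1,1}$, tends to $0$ in $L^1$, and satisfies
\[
 \partial_sn=-2\operatorname{div}J+2\im(\bar wg).
\]
Convolve this equation with a standard mollifier $j_\lambda$ of width $\lambda\le1$ and integrate over $[s,\infty)$. This gives $\|j_\lambda*n\|_{L^1}\le C\lambda^{-1}e^{-\delta s}$. We also have $\|n-j_\lambda*n\|_{L^1}\le C\lambda\|\na n\|_{L^1}\le C\lambda$. Taking $\lambda=e^{-\delta s/2}$, we see that $n$ is exponentially small in $L^1$. Being bounded in $L^4$, it is exponentially small in $L^3$ as well.

{\it $(ii)$ The $L^2$ norm.}
Since $L_-Q=0$, the difference $h:=w-Q$ solves
\[
 i\partial_sh=L_-h+\tilde g,\qquad\tilde g:=g-\big(|w|^{\frac4d}-Q^{\frac4d}\big)w .
\]
The factor $|w|^{4/d}-Q^{4/d}$ equals $n$ if $d=2$, and $n(|w|^2+Q^2)$ if $d=1$. By H\"older's inequality, $\|\tilde g\|_{L^2}\le\|g\|_{L^2}+C\|n\|_{L^3}$. As $L_-$ is self-adjoint and $h\to0$,
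\[
 \|h(s)\|_{L^2}\le\int_s^\infty\|\tilde g\|_{L^2}\,ds_1\le Ce^{-\delta s}.
\]

{\it $(iii)$ The gradient.}
Since $E(Q)=0$,
\[
 \|\na h\|_{L^2}^2=2E(w)+2\ip{\Delta Q}h+\tfrac2p\big(\|w\|_{L^p}^p-\|Q\|_{L^p}^p\big)\le2E(w)+C\|h\|_{L^2}.\qedhere
\]
\end{proof}

\begin{theorem}[Exponential convergence]\label{Thm-upgrade}
Under \eqref{cond}, every solution satisfying \eqref{hypA} and \eqref{hypB} satisfies \eqref{exp-v}.
\end{theorem}

\begin{proof}
Let $w_k:=\calr_k(\chi_kv)$, which tends to $Q$ in $H^1$ by \eqref{wk-Q}. By \eqref{F-fixed} and Proposition \ref{Prop-ext}, the $\mu_k$ and the sum $\sum_k\omega_k^{-2}E(w_k)$ are exponentially small. Since $E(w_k)\ge-C|\mu_k|$ by \eqref{GN}, each $E(w_k)$ is exponentially small.

By \eqref{sym}, in the time variable $1/(\omega_k^2\tau)$ the function $w_k$ solves \eqref{w-eq} with
\[
 g=(\omega_k\tau)^2\,\calr_k\big(2\na\chi_k\cdot\na v+v\Delta\chi_k+f(\chi_kv)-\chi_kf(v)\big).
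\]
The expression in parentheses vanishes outside $\Omega_\rho$, and $\|v\|_{H^1(\Omega_\rho)}^2\le C\tau^{-2}X$. So $\|g\|_{L^2}$ is exponentially small by \eqref{GN-ext}. Lemma \ref{Lem-bubble} and \eqref{R-grad} give
\[
 \|v-S_k\|_{H^1(B(x_k,\rho))}\le C\tau^{-1}\|w_k-Q\|_{H^1}\le Ce^{-\delta/\tau}.
\]
By Proposition \ref{Prop-ext}, the functions $v$, $\na v$ and $xv$ are exponentially small in $L^2(\Omega_\rho)$. The same holds for $S_k$, $\na S_k$ and $xS_k$ outside $B(x_k,\rho)$. This proves \eqref{exp-v}.
\end{proof}

\section{Existence and uniqueness in the exponential class}\label{Sec-exp}

In this section we work with multi-solitons, and \eqref{cond} is not needed. The next theorem is known, see \cite{CF21} and the references there. We prove it to keep the paper self-contained.

\begin{theorem}\label{Thm-exp}
There is exactly one solution $u$ of \eqref{NLS} for which $\|u(s)-W(s)\|_{H^1}$ is exponentially small.
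\end{theorem}

\subsection{The linearized flow}

\begin{lemma}[Liouville property]\label{Lem-Liouville}
Let $g\in C([0,\infty);H^1)$ solve $i\partial_sg+\Delta g-g+f'(Q)g=0$. If $g(s)\to0$ in $H^1$ as $s\to\infty$, then $g\equiv0$.
\end{lemma}

\begin{proof}
Write $g=a+ib$ with $a,b$ real, so that $\partial_sa=L_-b$ and $\partial_sb=-L_+a$. The quantities $\ip aQ$ and $\ip{L_+a}a+\ip{L_-b}b$ are conserved, hence zero. By \eqref{L-pos}, both terms of the second quantity are nonnegative, so $\ip{L_-b}b=0$. Since $L_-\ge0$, this gives $L_-b=0$. Thus $a$ is constant in time, hence zero. Then $b$ is constant, hence zero.
\end{proof}

Let $\calv(s):=\sum_kf'(W_k(s))$ and $\Theta(s,y):=\sum_ke^{-|y-x_ks|/(2\omega_k)}$. The operator $\calv(s)$ is symmetric for $\ip\cdot\cdot$ and bounded on $H^1$ and $H^2$, uniformly in $s$. Its coefficients and their time derivatives are $\calo(\Theta)$. In particular the equation
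\begin{equation}\label{lin}
 i\partial_sh+\Delta h+\calv(s)h=0
\end{equation}
has a propagator $U(s_1,s_2):h(s_2)\mapsto h(s_1)$ on $H^1$, of norm at most $e^{C|s_2-s_1|}$.

\begin{lemma}[Subexponential growth]\label{Lem-subexp}
For every $\gamma>0$ there are $s_0$ and $C$ such that
\[
 \|U(s_1,s_2)\|_{H^1\to H^1}\le Ce^{\gamma(s_2-s_1)}\qquad\text{for }s_0\le s_1\le s_2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are solutions $h_n$ of \eqref{lin} and times $n\le s_n\le r_n$ such that
\[
 e^{\gamma s_n}\|h_n(s_n)\|_{H^1}>n\,e^{\gamma r_n}\|h_n(r_n)\|_{H^1}.
\]
This remains true if we move $s_n$ to a point where $e^{\gamma s}\|h_n(s)\|_{H^1}$ attains its maximum over $[s_n,r_n]$. The crude bound on $U$ then forces $r_n-s_n\to\infty$. After normalization,
\begin{equation}\label{hn}
 \|h_n(s_n)\|_{H^1}=1,\qquad\|h_n(s_n+\ell)\|_{H^1}\le e^{-\gamma\ell}\quad\text{for }0\le\ell\le r_n-s_n .
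\end{equation}

Fix $k$ and let $g_n(\ell):=(\calt_k^{-1}h_n)(s_n+\ell)$. The operators $\calt_k(s)^{\pm1}$ are bounded on $H^1$ uniformly in $s$, and by \eqref{sym},
\[
 i\omega_k^2\partial_\ell g_n+\Delta g_n-g_n+f'(Q)g_n=-\sum_{j\ne k}f'\big((\calt_k^{-1}W_j)(s_n+\ell)\big)g_n .
\]
The coefficients on the right are bounded, and they tend to zero locally uniformly because the velocities are distinct. So $g_n$ is bounded in $H^1$ and $\partial_\ell g_n$ is bounded in $H^{-1}$. Along a subsequence, $g_n(\ell)$ converges weakly in $H^1$ to some $g(\ell)$ for every $\ell\ge0$. The limit solves the same equation with zero right side, so it is continuous in $H^1$ by Duhamel's formula. It also satisfies $\|g(\ell)\|_{H^1}\le Ce^{-\gamma\ell}$. By Lemma \ref{Lem-Liouville}, $g\equiv0$. We do this for each $k$ and use Rellich's theorem to obtain
\begin{equation}\label{loc0}
 \int(\Theta|h_n|^2)(s_n+\ell,y)\,dy\to0\qquad\text{for every }\ell\ge0 .
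\end{equation}

Every solution of \eqref{lin} satisfies the energy identity
\[
 \frac d{ds}\Big(\|h\|_{H^1}^2-\ip{\calv h}h\Big)=2\ip{i\calv h}h-\ip{(\partial_s\calv)h}h=\calo\Big(\int\Theta|h|^2dy\Big),
\]
first for $H^2$ data and then by density. Integrate it over $[s_n,s_n+1]$. By \eqref{loc0} and dominated convergence, $\|h_n(s_n+1)\|_{H^1}\to1$. This contradicts \eqref{hn}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-exp}}

Since $f(z)$ is a polynomial in $z,\bar z$ and the $W_k$ separate linearly in time, for every small $\nu>0$ we have
\begin{equation}\label{interaction}
 \|H\|_{H^1}+\|f'(W)-\calv\|_{H^1\to H^1}\le Ce^{-2\nu s},\qquad H:=f(W)-\sum_kf(W_k).
\end{equation}
Note that $i\partial_sW+\Delta W+f(W)=H$.

\begin{lemma}\label{Lem-stab}
For each such $\nu$ there are $s_0$ and $C$, independent of the solutions below, with the following property. Let $s_0\le s_1\le s_2$, and let $u_1,u_2$ solve \eqref{NLS} on $[s_1,s_2]$ with $\|u_j(s)-W(s)\|_{H^1}\le e^{-\nu s}$ there. Then
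\begin{equation}\label{stab1}
 \|u_1(s_1)-u_2(s_1)\|_{H^1}\le Ce^{\frac\nu2(s_2-s_1)}\|u_1(s_2)-u_2(s_2)\|_{H^1}.
\end{equation}
If $u_1(s_2)=W(s_2)$, then also
\begin{equation}\label{stab2}
 \|u_1(s_1)-W(s_1)\|_{H^1}\le Ce^{-2\nu s_1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z_j:=u_j-W$ and $h:=u_1-u_2$. Then $i\partial_sh+\Delta h+\calv h=-\mathcal N$, where
\[
 \mathcal N=\int_0^1\big(f'(W+\lambda z_1+(1-\lambda)z_2)-f'(W)\big)h\,d\lambda+(f'(W)-\calv)h .
\]
Let $Z:=H^1$ if $d=1$, and $Z:=W^{1,3}$ if $d=2$. By the Sobolev embeddings, $Z$ is an algebra whose elements are multipliers of $H^1$. Hence $\|\mathcal N\|_{H^1}\le\beta\|h\|_{H^1}$, with
\[
 \beta(s):=C\sum_{j=1,2}\big(\|z_j\|_Z+\|z_j\|_Z^{4/d}\big)+Ce^{-2\nu s}.
\]
The integral of $\beta$ over $[s_1,s_2]$ is bounded independently of $s_1$, $s_2$ and the $u_j$. This is clear for $d=1$. For $d=2$, interpolation gives $\|z_j\|_{W^{1,3}}\le Ce^{-\nu s/3}\|z_j\|_{W^{1,4}}^{2/3}$, and by \eqref{Strichartz} the $L^4W^{1,4}$ norm of $z_j$ is uniformly bounded on subintervals of length at most one.

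Duhamel's formula and Lemma \ref{Lem-subexp} with $\gamma=\nu/2$ show that $m(s):=e^{\nu s/2}\|h(s)\|_{H^1}$ satisfies
\[
 m(s)\le Cm(s_2)+C\int_s^{s_2}\beta(r)m(r)\,dr,\qquad s_1\le s\le s_2 .
\]
Gronwall's inequality gives \eqref{stab1}. For \eqref{stab2}, repeat the argument with $W$ in place of $u_2$. Now $m(s_2)=0$, and the source has the extra term $-H$. By \eqref{interaction}, this term adds at most $Ce^{-3\nu s_1/2}$ to the right side of the last inequality. So $m(s_1)\le Ce^{-3\nu s_1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-exp}]
{\it Existence.} Fix $\nu$ as above, and increase $s_0$ so that $Ce^{-\nu s_0}\le\frac12$ for the constant in \eqref{stab2}. For $n>s_0$ let $u_n$ be the solution with $u_n(n)=W(n)$. As long as the bound $\|u_n-W\|_{H^1}\le e^{-\nu s}$ holds backward from time $n$, estimate \eqref{stab2} improves it by a factor $\frac12$. By continuity, $u_n$ exists and obeys this bound on all of $[s_0,n]$. For $n'>n$, \eqref{stab1} then gives
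\[
 \|u_{n'}(s)-u_n(s)\|_{H^1}\le Ce^{\frac\nu2(n-s)}e^{-\nu n},\qquad s_0\le s\le n .
\]
So $u_n$ converges in $H^1$, locally uniformly in time, to a solution $u$ with $\|u-W\|_{H^1}\le e^{-\nu s}$.

{\it Uniqueness.} Given two solutions $u_1,u_2$ as in the theorem, choose $\nu$ so small that $\|u_j-W\|_{H^1}\le e^{-\nu s}$ for large $s$, and let $s_2\to\infty$ in \eqref{stab1}.
\end{proof}

\section{Proof of main results}\label{Sec-main}

\subsection{Proof of Theorem \ref{Thm-blowup}}

For $z\in\Sigma$ and $s=1/\tau\ge1$, a change of variables gives
\begin{equation}\label{P-norms}
 \|P_Tz\|_{L^2}=\|z\|_{L^2},\quad\|xP_Tz\|_{L^2}=\tau\|yz\|_{L^2},\quad
 \|\na P_Tz\|_{L^2}=\big\|s\na z-\tfrac i2yz\big\|_{L^2}.
\end{equation}
So $P_T$ and its inverse preserve exponential smallness in $\Sigma$. The passage from $H^1$ to $\Sigma$ is given by the next lemma, a sharper form of \cite[Lemma 5.1]{CSZ}.

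\begin{lemma}\label{Lem-transfer}
Let $u$ be a solution such that $z:=u-W$ tends to $0$ in $H^1$. Then for large $s$,
\[
 \|yz(s)\|_{L^2}\le Cs\|z(s)\|_{L^2}+C\int_s^\infty\|z(r)\|_{H^1}dr+Ce^{-\delta s}.
\]
\end{lemma}

\begin{proof}
Let $c:=1+\max_k|x_k|$ and $\psi(s,y):=(|y|-cs)_+$. In the region $|y|>cs$ the functions $W$, $\na W$ and $yW$ are exponentially small in $L^2$. In particular $\min\{\psi,n\}\,u\to0$ in $L^2$ as $s\to\infty$, for each $n$. Applying \eqref{flux} and letting $n\to\infty$, we get
\[
 \|\psi u(s)\|_{L^2}\le C\int_s^\infty\|u(r)\|_{H^1(|y|>cr)}\,dr\le C\int_s^\infty\|z(r)\|_{H^1}dr+Ce^{-\delta s}.
\]
Now use $|yz|\le cs|z|+\psi|u|+\psi|W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-blowup}]
Let $u_*$ be the solution of Theorem \ref{Thm-exp}. By Lemma \ref{Lem-transfer}, $u_*-W$ is exponentially small in $\Sigma$. Hence $P_Tu_*$ is a solution satisfying \eqref{exp-v}, and so also \eqref{hypA} and \eqref{hypB}.

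Conversely, let $v$ satisfy \eqref{hypA} and \eqref{hypB}. By Theorem \ref{Thm-upgrade} it satisfies \eqref{exp-v}. Then $P_T^{-1}v$ is a solution, and $P_T^{-1}v-W$ is exponentially small in $H^1$. Theorem \ref{Thm-exp} gives $v=P_Tu_*$. The last assertion follows because the bound $\|v-S\|_{H^1}=\calo(\tau^\zeta)$ implies \eqref{hypA} and \eqref{hypB}.
\end{proof}

\subsection{Proof of Theorems \ref{Thm-H1} and \ref{Thm-Sigma}}

The solution $u_*$ has all the stated decay properties. For uniqueness it suffices to show that, if $u$ is as in either theorem, then $v:=P_Tu$ satisfies \eqref{hypA} and \eqref{hypB}. We write $z:=u-W$, so that $v-S=P_Tz$.

\begin{proof}[Proof of Theorem \ref{Thm-H1}]
Lemma \ref{Lem-transfer} gives $\|yz\|_{L^2}\le Cs^{-\zeta}$. By \eqref{P-norms}, $\|v-S\|_{H^1}\le C\tau^\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Sigma}]
Condition \eqref{hypA} is immediate from \eqref{P-norms}. As in \cite{CSZ}, we deduce \eqref{hypB} from a space-time bound, namely
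\begin{equation}\label{space-time}
 \int_s^\infty\|\na z(r)\|_{L^2}^2\,dr\le Cs^{-1-\zeta}.
\end{equation}
Indeed, \eqref{P-norms} and \eqref{space-time} give
\[
 \int_t^T\|v-S\|_{H^1}^2dt_1\le C\int_{1/\tau}^\infty\big(\|\na z(r)\|_{L^2}^2+r^{-2}\|z(r)\|_\Sigma^2\big)dr\le C\tau^{1+\zeta},
\]
which implies \eqref{hypB}.

To prove \eqref{space-time}, note that $s^2\Theta\le C(1+|y|^2)$ because $x_k\ne0$. Therefore
\begin{equation}\label{local-z}
 \int\Theta|z|^2dy\le Cs^{-2-2\zeta},\qquad\int\Theta|z|^{p-1}dy\le Cs^{-2-\zeta}.
\end{equation}
The second bound follows from the first by H\"older's inequality, since $z$ is bounded in every $L^q$ with $2\le q<\infty$.

By conservation of energy, $E(u)=\sum_kE(W_k)=E(W(s))+\calo(e^{-\delta s})$. Since $-\Delta W-f(W)=i\partial_sW-H$, Taylor's formula gives
\[
 E(u)-E(W)=\ip{i\partial_sW-H}z+\tfrac12\|\na z\|_{L^2}^2+\calo\Big(\int\Theta|z|^2dy+\|z\|_{L^p}^p\Big).
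\]
Here $\|z\|_{L^p}^p=o(1)\|\na z\|_{L^2}^2$ by \eqref{GN}. So for large $s$,
\begin{equation}\label{grad-z}
 \tfrac14\|\na z\|_{L^2}^2\le-\sum_k\ip{i\partial_sW_k}z+Cs^{-2-\zeta}.
\end{equation}

We show that the linear terms are time derivatives, up to the same error. Fix $k$ and write $\calt_k^{-1}z=a+ib$ with $a,b$ real. Then
\[
 \ip{i\partial_sW_k}z=\big(\tfrac14|x_k|^2-\omega_k^{-2}\big)\ip aQ-\omega_k^{-1}\ip b{x_k\cdot\na Q}.
\]
The equations for $u$ and the $W_j$ give the pointwise bound
\[
 \big|i\partial_sz+\Delta z+f'(W_k)z\big|\le C\Big(|z|^2+|z|^{p-1}+\sum_{j\ne k}|W_j|\Big).
\]
Let $\Lambda Q:=\frac d2Q+y\cdot\na Q$. We test the expression on the left against $\calt_k\Lambda Q$ and $i\calt_k((x_k\cdot y)Q)$. By \eqref{sym}, \eqref{L-alg} and \eqref{local-z},
\begin{align*}
 \omega_k^2\frac d{ds}\ip b{\Lambda Q}&=2\ip aQ+\calo(s^{-2-\zeta}),\\
 \omega_k^2\frac d{ds}\ip a{(x_k\cdot y)Q}&=-2\ip b{x_k\cdot\na Q}+\calo(s^{-2-\zeta}).
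\end{align*}
Both differentiated quantities are $\calo(s^{-1-\zeta})$, by \eqref{local-z} and the Cauchy--Schwarz inequality. Integrating \eqref{grad-z} in time, we obtain \eqref{space-time}.
\end{proof}

\section{Appendix}

We state here the classical facts used above, for $d=1,2$.

\medskip
\noindent{\bf The ground state} (\cite{W83}, \cite[Chapter 8]{C03}).
The function $Q$ is smooth, and it and its derivatives are $\calo(e^{-3|y|/4})$. The Pohozaev identities read $E(Q)=0$ and $\|\na Q\|_{L^2}^2=\frac d2\|Q\|_{L^2}^2$. Weinstein's sharp Gagliardo--Nirenberg inequality states that
\begin{equation}\label{GN}
 2E(w)\ge\bigg(1-\Big(\frac{\|w\|_{L^2}}{\|Q\|_{L^2}}\Big)^{\frac4d}\bigg)\|\na w\|_{L^2}^2,\qquad w\in H^1 .
\end{equation}
Thus $Q$, which is a critical point of $2E(w)+\|w\|_{L^2}^2$, minimizes this functional on the sphere $\|w\|_{L^2}=\|Q\|_{L^2}$. The second variation along the sphere is nonnegative, that is (see \cite{W85}), for real $a,b\in H^1$,
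\begin{equation}\label{L-pos}
 \ip{L_-b}b\ge0,\qquad\text{and}\qquad\ip{L_+a}a\ge0\ \text{ if }\ip aQ=0 .
\end{equation}
Direct computation from the equation for $Q$ gives
\begin{equation}\label{L-alg}
 L_-Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(yQ)=-2\na Q .
\end{equation}

\medskip
\noindent{\bf Exterior domains.}
For $\rho/2\le r\le\rho$, reflection across the spheres $|x-x_k|=r$ followed by a cutoff extends functions from $\Omega_r$ to $\R^d$. The extension is bounded in $L^2$ and in $H^1$, uniformly in $r$. So the Gagliardo--Nirenberg and Sobolev inequalities give, uniformly in such $r$ and for each $2\le q<\infty$,
\begin{equation}\label{GN-ext}
 \|w\|_{L^p(\Omega_r)}^p\le C\|w\|_{L^2(\Omega_r)}^{\frac4d}\|w\|_{H^1(\Omega_r)}^2,\qquad
 \|w\|_{L^q(\Omega_r)}\le C_q\|w\|_{H^1(\Omega_r)}.
\end{equation}

\medskip
\noindent{\bf Local theory and symmetries} (\cite[Chapters 4 and 6]{C03}).
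Equation \eqref{NLS} is locally well posed in $H^1$, with uniqueness in $C(I;H^1)$, and a solution continues as long as its $H^1$ norm stays bounded. A solution that lies in $\Sigma$ at one time is continuous with values in $\Sigma$. For $d=2$, the local theory based on Strichartz estimates gives
\begin{equation}\label{Strichartz}
 \|u\|_{L^4(I;W^{1,4})}\le C(A)\qquad\text{if }|I|\le1\text{ and }\|u\|_{L^\infty(I;H^1)}\le A .
\end{equation}
The symmetries that we use are expressed by the identities
\begin{equation}\label{sym}
\begin{aligned}
 (i\partial_s+\Delta)\calt_kw&=\omega_k^{-2}\calt_k(i\omega_k^2\partial_s+\Delta-1)w,&\qquad f(\calt_kw)&=\omega_k^{-2}\calt_kf(w),\\
 (i\partial_t+\Delta)P_Tu&=\tau^{-2}P_T(i\partial_s+\Delta)u,& f(P_Tu)&=\tau^{-2}P_Tf(u).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Virial identities} (\cite[Section 6.5]{C03}, \cite{M93}).
Let $u$ be a solution, and let $\varphi$ be real, smooth and constant outside a compact set. Then $\int\varphi|u|^2dx$ is of class $C^2$ in time, and
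\begin{align}
 \frac d{dt}\int\varphi|u|^2dx&=2\im\int\bar u\,\na\varphi\cdot\na u\,dx,\label{virial1}\\
 \frac{d^2}{dt^2}\int\varphi|u|^2dx&=\int\Big(4\na^2\varphi(\na u,\na\bar u)-\frac4{d+2}\Delta\varphi\,|u|^p-\Delta^2\varphi\,|u|^2\Big)dx.\label{virial2}
\end{align}
The first identity holds for any bounded Lipschitz $\varphi(t,x)$, with the extra term $\int\partial_t\varphi\,|u|^2dx$. Taking $\varphi=\psi^2$ and using the Cauchy--Schwarz inequality, we obtain for real, bounded and Lipschitz $\psi(t,x)$ and $t_1\le t_2$,
\begin{equation}\label{flux}
 \Big|\|\psi u(t_2)\|_{L^2}-\|\psi u(t_1)\|_{L^2}\Big|
 \le\int_{t_1}^{t_2}\big(\|u\,\partial_t\psi\|_{L^2}+2\|\na\psi\cdot\na u\|_{L^2}\big)dt .
\end{equation}

\end{document}
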